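\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Chaos in the self-trapping regime of a Bose--Einstein condensate in a symmetric triple-well trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the classical dynamics of a condensate in three identical and equally coupled wells is chaotic at finite interaction strength. For the Bose--Hubbard trimer we obtain Smale horseshoes at every value of the self-collision parameter $\chi$ beyond the self-trapping thresholds $\chi_+\approx1.971$ and $\chi_-\approx-6.73$, with the possible exception of the degenerate value $\chi=9/4$. The result extends to all sufficiently weak cross-collisions, uniformly in $\chi$, and to almost all points of explicit unbounded regions of the two collision parameters. When the uniform condensate is unstable, we construct trajectories that deplete the three wells in any prescribed order without immediate repetition, and we bound the topological entropy from below. The proofs are analytical and use only the fluctuations transverse to the twin-condensate separatrix. We also show that the model is integrable, classically and quantum mechanically, when the two collision rates are equal.
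\end{abstract}

\section{Introduction}

A condensate in two coupled wells has an integrable mean-field dynamics. A third well adds a degree of freedom, and the resulting trimer has become a reference system for the correspondence between classical and many-body quantum chaos \cite{quantum,arwas}.

Irregular trajectories were observed in the first study of the trimer equations \cite{els}. They have since been explored by simulation and linear stability analysis \cite{franzosi,johansson,finlayson}; see \cite{review} for a survey. The closest analytical result is that of Hennig \emph{et al} \cite{hennig}, who obtained homoclinic chaos by Melnikov's method when the third site is weakly attached to a dimer. That argument needs strongly unequal tunneling rates. We know of no published proof of chaos for three equally coupled wells.

Viscondi and Furuya \cite{vf} studied this symmetric trap with both self-collisions and cross-collisions, measured by parameters $\chi$ and $\mu$. They determined equilibrium points and their linear stability, and identified the invariant \emph{twin-condensate} surfaces as spheres. They also located the thresholds $\chi_\pm(\mu)$ at which a separatrix and macroscopic self-trapping appear on these spheres. Their evidence for chaos consists of numerical trajectories and Poincar\'e sections at selected parameter values.

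Here we show that the separatrix, although it belongs to an integrable sub-regime, forces chaos in the full phase space. There are two mechanisms. If the separatrix belongs to the uniform state, a sign condition makes its loops transverse, and the three symmetric copies of a loop can be concatenated. The concatenation follows ideas of \cite{turaev,bolotin}. If the separatrix belongs to a saddle-centre, we use the scattering criterion of Lerman \cite{lerman,mielke,ragazzo,yagasaki}. The link between that criterion and complex monodromy is due to \cite{morales,yy}. We do not compute the scattering along either loop. Instead we treat the two loops together and show that they cannot both be reflectionless.

Section \ref{model} presents the model, its integrable case, the transverse fluctuations and the relevant equilibrium points. Section \ref{dynamics} states the main theorem and proves it for each mechanism in turn. Section \ref{conclusion} summarizes the results and the parameter ranges that remain open.

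\section{Model}\label{model}

The three-mode Hamiltonian derived in \cite{vf} for $N$ bosons is
\begin{equation}
\hat H=\Omega'\sum_{j\ne k}a_j^\dagger a_k+\kappa\sum_j a_j^{\dagger2}a_j^2
-2\Lambda\widetilde{\sum_{j,k,m}}a_j^\dagger a_ja_k^\dagger a_m ,
\label{Hq}
\end{equation}
where $\Omega'=\Omega+2\Lambda(N-1)$ and the last sum runs over distinct indices. The collision parameters are
\[
\chi=\kappa(N-1)/\Omega,\qquad \mu=\Lambda(N-1)/\Omega .
\]
For $\Omega<0$, positive $\chi$ means attraction. The case $\mu=0$ is the Bose--Hubbard trimer. In the trap of \cite{vf} the ratio $\mu/\chi$ is small and positive, but we treat $\chi$ and $\mu$ as independent real numbers.

\subsection{Classical Approximation}

Consider the $\mathrm{SU}(3)$ coherent state in which all bosons occupy the orbital $(z_1,z_2,z_3)$, with $\sum|z_j|^2=1$. Its energy per particle, in units of $\Omega$, is
\begin{equation}
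H=\sum_{j<k}\left[1+2\mu(|z_j|^2+|z_k|^2)\right](\bar z_jz_k+z_j\bar z_k)+\chi\sum_j|z_j|^4 .
\label{H}
\end{equation}
We measure time in units of $\hbar/\Omega$. The equations $i\dot z_j=\partial H/\partial\bar z_j$, taken modulo a global phase, define a flow on $\mathbb{CP}^2$. Writing $z_j=\sqrt{n_j}\,e^{-i\phi_j}$ gives $\dot\phi_j=\partial H/\partial n_j$ and $\dot n_j=-\partial H/\partial\phi_j$. Permutations of the wells are symmetries, and complex conjugation reverses time.

The model has an integrable case. With $s=\sum z_j$ and $\mathcal N=\sum|z_j|^2$, the collision terms of \eqref{Hq} correspond to the quartic form
\[
(\chi-4\mu)\sum_j|z_j|^4+2\mu\sum_j|z_j|^2(\bar z_js+z_j\bar s)+2\mu\,\mathcal N(\mathcal N-|s|^2).
\]
Substitute $z_j=s/3+r_j$, where $\sum r_j=0$. Real rotations about the axis $(1,1,1)$ preserve $s$, $\sum|r_j|^2$ and $\sum r_j^2$. They therefore also preserve
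\[
\sum|r_j|^4=\tfrac13\Big(\sum|r_j|^2\Big)^2+\tfrac16\Big|\sum r_j^2\Big|^2 .
\]
The only other term in the expansion is
\begin{equation}
\tfrac23(\chi-\mu)\sum_j|r_j|^2(\bar r_js+r_j\bar s).
\end{equation}
This is the term identified in \cite{arwas}, for $\mu=0$, as the source of nonintegrability. It vanishes for $\chi=\mu$. The generator of the rotations, which is the angular momentum $J_S$ of \cite{vf}, is then conserved. The same holds for $\hat H$ at every $N$, because normal ordering commutes with rotations of the modes.

\subsection{Twin-condensates and Transverse Fluctuations}

On the invariant sphere $z_1=z_2$ we use the variables $n=|z_1|^2$ and $X+iY=2\bar z_1z_3$, which obey $X^2+Y^2=4n(1-2n)$. The restricted Hamiltonian is $H=U+2JX$, with
\begin{equation}
U=2n(1+4\mu n)+\chi(6n^2-4n+1),\qquad J=1+2\mu(1-n).
\end{equation}
Since $\dot n=JY$, an orbit of energy $E$ satisfies
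\begin{equation}
JX=W(n)\equiv\frac{E-U(n)}2,\qquad \dot n^2=P(n)\equiv4J^2n(1-2n)-W^2 .
\label{P}
\end{equation}
The quartic $P$ has leading coefficient $-32\mu^2-(3\chi+4\mu)^2$.

The variational equations split into parts that are even and odd under the exchange of wells 1 and 2, as in \cite{finlayson}. For the odd, or \emph{transverse}, part we put $n_{1,2}=n(1\pm p)$ and $\phi_{1,2}=\phi\pm q$. The momentum conjugate to $q$ is $2np$. The second-order terms of \eqref{H} are
\[
-Aq^2-(J+4\mu n)Ypq+Bp^2,
\]
where
\begin{equation}
\begin{aligned}
A&=4n(1+4\mu n)+JX,\\
B&=2\chi n^2-n(1+4\mu n)+(2\mu n-J/4)X .
\end{aligned}
\label{AB}
\end{equation}
For $x=\sqrt n\,q$ and $y=\sqrt n\,p$, Hamilton's equations give
\begin{equation}
\dot x=-2\mu Yx+\frac Bn\,y,\qquad \dot y=\frac An\,x+2\mu Yy .
\label{nve}
\end{equation}
Time reversal acts as $(t,Y,x,y)\to(-t,-Y,-x,y)$. At an equilibrium with $Y=0$, the squared transverse exponent is $AB/n^2$.

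We shall need the signs of $A$ and $B$ for $\frac13\le n\le\frac12$, where $|X|\le2n$. Both $A/n$ and $B/n$ are affine in $X$, and at $X=\pm2n$ they are affine in $n$. Hence each lies between the smallest and the largest of its four corner values:
\begin{equation}
\begin{array}{c|cc}
(n,X)&A/n&B/n\\ \hline
(\frac13,\frac23)&6+8\mu&\frac23(\chi-\mu-\frac94)\\[2pt]
(\frac12,1)&6+10\mu&\chi-\frac12\mu-\frac32\\[2pt]
(\frac13,-\frac23)&2+\frac83\mu&\frac23(\chi-3\mu-\frac34)\\[2pt]
(\frac12,-1)&2+6\mu&\chi-\frac72\mu-\frac12
\end{array}
\label{table}
\end{equation}

\subsection{Equilibrium Points}

On the meridian $Y=0$ let $w=z_1/z_3$, so that $n=w^2/(2w^2+1)$ and $X=2w/(2w^2+1)$. Differentiation along the meridian gives
\begin{equation}
\frac{dH}{dw}=-\frac{8w(w^2-1)}{(2w^2+1)^3}\,[f(w)-\chi+\mu],
\label{dH}
\end{equation}
where
\[
f(w)=\frac{(2w+1)\,[2w^2+1+2\mu(w-1)^2]}{2w(w+1)} .
\]
In the phase direction, $\partial_\phi^2H=-2JX$. An equilibrium on the meridian is a saddle of the twin-condensate flow when $d^2H/dw^2$ and $\partial_\phi^2H$ have opposite signs.

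\subsubsection{Uniform state}

The point $w=1$ is the uniform state $s_1$. Since $f(1)=9/4$, it is a saddle in the region
\begin{equation}
D_1=\{(3+4\mu)(4\chi-4\mu-9)>0\}.
\end{equation}
By the threefold symmetry, its tangential and transverse exponents coincide. The first row of \eqref{table} gives them as $\pm\lambda$, with $\lambda^2=\frac13(3+4\mu)(4\chi-4\mu-9)$, in agreement with \cite{vf}.

\subsubsection{Self-trapping saddle}

Let $\mu>-1/3$. Then $J>0$ on the sphere. The bracket in the numerator of $f$ is positive, because $(w-1)^2\le\frac32(2w^2+1)$. Thus $f$ maps $(-1,0)$ onto $\mathbb R$. It is positive on $(0,\infty)$ and negative on $(-\infty,-1)$, and it diverges at both ends of each of these two intervals.

The equation $f=\chi-\mu$ is cubic, so it has at most two roots outside $(-1,0)$, counted with multiplicity. Hence $f$ has exactly one critical point $w_+$ in $(0,\infty)$ and one critical point $w_-$ in $(-\infty,-1)$, and both are nondegenerate. Moreover $w_+<1$, since $f'(1)=9/8$. The self-trapping thresholds of \cite{vf} are
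\[
\chi_\pm(\mu)=\mu+f(w_\pm).
\]
For $\mu=0$ they are the real roots of $\chi^4+6\chi^3-6\chi^2-10\chi-18$, namely $\chi_+\approx1.971$ and $\chi_-\approx-6.73$.

We define the connected regions
\begin{equation}
\begin{aligned}
D_+&=\{\mu>-\tfrac13,\ \chi_+(\mu)<\chi<\mu+\tfrac94\},\\
D_-&=\{\mu>-\tfrac13,\ \chi<\chi_-(\mu)\}.
\end{aligned}
\end{equation}
In $D_+$ the cubic has a root in $(w_+,1)$, where $f'>0$. In $D_-$ it has a root in $(w_-,-1)$, where $f'<0$. By \eqref{dH} this root is a saddle on the sphere. We call it $s_3$, as in \cite{vf}.

On the meridian, \eqref{AB} can be rewritten as
\[
(2w^2+1)\,B/n=(\chi-\mu)(w-1)(2w+1)-(w+1)[f(w)-\chi+\mu].
\]
At $s_3$ the last term vanishes, and $B<0$ in both regions. We also have $A>0$ there. In $D_+$ this follows from $X>0$ and $n<1/3$, and in $D_-$ it follows from $n>1/3$ and \eqref{table}. Therefore $s_3$ is a \emph{saddle-centre}, with real tangential exponents $\pm\lambda$ and imaginary transverse exponents $\pm i\omega$.

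\subsubsection{Separatrix}

Consider either saddle, and let $n_c$ be its population. Since $JX\ne0$ there, $n-n_c$ behaves as $e^{\pm\lambda t}$ along the separatrices. At the saddle energy, $n_c$ is thus a double root of $P$ with $P''(n_c)>0$. The leading coefficient of $P$ is negative, so
\begin{equation}
P=c\,(n-n_c)^2(n-n_-)(n_+-n),\qquad c>0,\quad n_-<n_c<n_+ .
\end{equation}
By \eqref{P}, positivity of $P$ requires $0<n<\frac12$. Hence all roots lie in $[0,\frac12]$. Also, $J$ has no zero in $[n_-,n_+]$, since such a zero would be a second double root of $P$.

The intervals $[n_-,n_c]$ and $[n_c,n_+]$ are therefore swept by two homoclinic loops $\Gamma_-$ and $\Gamma_+$. Each loop is symmetric under time reversal about its turning point $n_\pm$, where we set $t=0$.

\section{Condensate Dynamics}\label{dynamics}

We call the condensate \emph{chaotic} at $(\chi,\mu)$ if, for all $E$ in some open interval, the level $H=E$ contains a hyperbolic periodic orbit with a transverse homoclinic orbit. Each such level contains a Smale horseshoe and has positive topological entropy.

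\begin{theorem}
\begin{enumerate}
\item[(i)] The condensate is chaotic whenever
\begin{equation}
\begin{aligned}
&\mu>-\tfrac13\ \text{ and }\ \chi>\max\{\mu+\tfrac94,\ \tfrac{7\mu+1}2\},\\
\text{or}\quad&\mu<-\tfrac34\ \text{ and }\ \chi<\tfrac{7\mu+1}2 .
\end{aligned}
\label{cond}
\end{equation}
Moreover, let $h=E-H(s_1)$ be small and of a suitable fixed sign. For every sequence $(j_k)_{k\in\mathbb Z}$ of wells with $j_{k+1}\ne j_k$, there is an orbit of energy $E$ whose $k$-th excursion from $s_1$ depletes well $j_k$. The topological entropy of the level is at least
\begin{equation}
\frac{\lambda\ln2}{\ln(1/|h|)+C},
\label{entropy}
\end{equation}
with $C$ independent of $h$.
\item[(ii)] There is $\mu_0>0$ such that the condensate is chaotic at every point of $D_+\cup D_-$ with $|\mu|<\mu_0$.
\item[(iii)] In each connected component of $D_1$, $D_+$ and $D_-$, the condensate is chaotic outside the zero set of a nonzero real-analytic function of $(\chi,\mu)$.
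\end{enumerate}
\end{theorem}

Taking $\mu_0\le1/3$, parts (i) and (ii) give the following statement. \emph{For $|\mu|<\mu_0$, and in particular for the Bose--Hubbard trimer, the condensate is chaotic at every $\chi\notin[\chi_-(\mu),\chi_+(\mu)]$ with $\chi\ne\mu+9/4$.} Condition \eqref{cond} also contains every point of $D_1$ with $0\le\mu/\chi\le1/5$.

\subsection{Dynamics near the Uniform State}

\subsubsection{Transversality}\label{trans}

Assume \eqref{cond}. In the first case all entries of \eqref{table} are positive. For the third entry of the last column, note that
\[
\chi>\tfrac45\cdot\tfrac{7\mu+1}2+\tfrac15\left(\mu+\tfrac94\right)=3\mu+\tfrac{17}{20}.
\]
In the second case all entries are negative. In both cases $(\chi,\mu)\in D_1$, and $A$ and $B$ have the same constant sign on $\Gamma_+$, where $n\ge1/3$.

Equations \eqref{nve} imply
\begin{equation}
\frac{d}{dt}(xy)=\frac{Ax^2+By^2}{n}.
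\label{mono}
\end{equation}
Thus $xy$ is strictly monotonic for every nonzero solution, and no such solution decays at both $t\to\pm\infty$. In the even part of the variational equations, the only decaying solutions are multiples of the velocity. Hence the stable and unstable manifolds of $s_1$ meet transversally along $\Gamma_+$ within the energy level.

\subsubsection{Concatenation of the loops}\label{concat}

From here on we use only this transversality and $(\chi,\mu)\in D_1$. Cyclic permutations of the wells give three copies $\Gamma^1,\Gamma^2,\Gamma^3$ of $\Gamma_+$. Along $\Gamma^j$ the population of well $j$ is below $1/3$.

The permutation group acts on the unstable plane and on the stable plane of $s_1$ as the symmetry group of a triangle. We can therefore choose coordinates $u,v\in\mathbb R^2$ on these planes such that $H-H(s_1)=\lambda\,u\cdot v$ to second order. The loop $\Gamma^j$ leaves along $u\propto e_j$ and returns along $v\propto\sigma e_j$. Here $e_1,e_2,e_3$ are unit vectors at $120^\circ$, and the sign $\sigma=\pm1$ does not depend on $j$.

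A smooth vector field is $C^1$-linearizable at a hyperbolic zero if no real part of an eigenvalue equals the sum of a positive one and a negative one \cite{belitskii}. This holds for the spectrum $\{\lambda,-\lambda\}$. After a $C^1$ change of coordinates tangent to the identity, we thus have
\begin{equation}
\dot u=\lambda u,\qquad\dot v=-\lambda v,\qquad dH=\lambda(v\cdot du+u\cdot dv)+o(|u|+|v|).
\label{lin}
\end{equation}

Fix a small $\rho>0$. Consider a passage near $s_1$ that enters through $|v|=\rho$ and leaves through $|u|=\rho$ after a time $T$. With $\tau=e^{-\lambda T}$, its entry and exit points are
\[
(u,v)=(\tau\rho\,e,\ \rho\,e')\qquad\text{and}\qquad(u,v)=(\rho\,e,\ \tau\rho\,e'),
\]
where $e$ and $e'$ are unit vectors. Evaluating the energy at the midpoint $\sqrt\tau\rho\,(e,e')$ gives
\begin{equation}
h=\lambda\rho^2\tau\,[\,e\cdot e'+o(1)\,]\qquad(\tau\to0).
\label{tau}
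\end{equation}
By \eqref{lin}, this estimate may be differentiated once in $e$, $e'$ and $\ln\tau$.

For a passage from $\Gamma^j$ to a different loop, $e\cdot e'$ is close to $-\sigma/2$. Hence, for small $h$ of sign $-\sigma$, equation \eqref{tau} determines $\tau$ as a $C^1$ function of $(e,e')$. This function is comparable to $|h|$, and its derivatives are $O(h)$.

Now fix a sequence $(j_k)$ with $j_{k+1}\ne j_k$. For the $k$-th excursion, let $\theta_k$ be the angle from $e_{j_k}$ to the outgoing direction. Let $\psi_k$ be the angle from $\sigma e_{j_k}$ to the returning direction.

Near the point where $\Gamma^j$ enters $|v|=\rho$, we use the coordinates $(H,\psi,\zeta)$ on that section, with $\zeta$ the component of $u$ orthogonal to $e_j$. These are coordinates by \eqref{lin}. The flow along the loop carries the curve $\{|u|=\rho,\ v=0\}$, parametrized by $\theta$, to a curve
\[
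(\psi,\zeta)=(\Psi_j(\theta),Z_j(\theta)),\qquad \Psi_j(0)=Z_j(0)=0 .
\]
The local stable manifold is $\zeta=0$, so transversality means $Z_j'(0)\ne0$.

The flow along the loops conserves $H$. The passages therefore join into a single orbit exactly when
\begin{equation}
\Psi_{j_k}(\theta_k)-\psi_k=R_k,\qquad Z_{j_k}(\theta_k)=R_k'\qquad(k\in\mathbb Z).
\label{match}
\end{equation}
The remainders $R_k,R_k'$ collect the terms containing $\tau$. They depend only on $\psi_{k-1},\theta_k,\psi_k,\theta_{k+1}$, and they tend to zero in $C^1$ as $h\to0$, uniformly in $k$ and in the sequence.

The left sides of \eqref{match} have an invertible Jacobian with respect to $(\theta_k,\psi_k)$ at the origin. The contraction principle in the supremum norm thus gives a unique small solution for each sequence. Since the coupling involves only nearest neighbours, this solution depends continuously on the sequence in the product topology.

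These orbits form a compact invariant set. It is a suspension of the shift on sequences with $j_{k+1}\ne j_k$, which has entropy $\ln2$. The return times are at most $\lambda^{-1}[\ln(1/|h|)+C]$, and \eqref{entropy} follows.

Finally, a smooth three-dimensional flow with positive entropy on a compact invariant set free of equilibria has a hyperbolic periodic orbit with a transverse homoclinic orbit \cite{katok}. This proves part (i).

\subsection{Dynamics near the Self-trapping Saddle}

Let $(\chi,\mu)\in D_+\cup D_-$. Along either loop, the matrix of \eqref{nve} converges exponentially as $t\to\pm\infty$ to its value $L$ at $s_3$. The eigenvalues of $L$ are $\pm i\omega$. Every solution is therefore asymptotic to $e^{tL}v_\pm$ as $t\to\pm\infty$, and the \emph{scattering matrix} $S:v_-\mapsto v_+$ has determinant one.

We choose coordinates in which the matrices $e^{tL}$ are rotations. We call the loop \emph{reflectionless} if $S$ is also a rotation. The following result is known \cite{lerman,ragazzo,yagasaki}; see also sections 2.1 and 3 of \cite{yy}.

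\medskip
\noindent\textbf{Scattering criterion.} \emph{Let an analytic Hamiltonian system with two degrees of freedom have a saddle-centre with a homoclinic loop in an invariant symplectic surface. If the loop is not reflectionless, then every sufficiently small Lyapunov periodic orbit of the saddle-centre has transverse homoclinic orbits in its energy level.}
\medskip

Geometrically, the stable and unstable manifolds of the Lyapunov orbit cut local sections in circles of equal area. The loop maps one circle approximately to an ellipse, which crosses the other circle at four points.

It remains to exclude that $\Gamma_+$ and $\Gamma_-$ are both reflectionless.

\subsubsection{Consequence of two reflectionless loops}\label{holo}

Suppose that both loops are reflectionless. On each of them, take the complex solution $(x,y)$ of \eqref{nve} that is asymptotic to $e^{i\omega t}(B/n,\,i\omega)$ as $t\to-\infty$, with $B/n$ evaluated at $s_3$. The quantities $\alpha=|x|^2$, $\beta=\mathrm{Re}(x\bar y)$ and $\gamma=|y|^2$ satisfy
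\begin{equation}
\dot\alpha=-4\mu Y\alpha+\frac{2B}n\beta,\qquad
\dot\gamma=4\mu Y\gamma+\frac{2A}n\beta,\qquad
\dot\beta=\frac{A\alpha+B\gamma}n .
\label{sym}
\end{equation}
As $t\to-\infty$ they have a nonzero limit with $\beta=0$, and this limit is the same on both loops. A solution of \eqref{sym} is determined by such a limit.

Because $S$ is a rotation, the same limit is reached as $t\to+\infty$. Time reversal then shows that $\alpha$ and $\gamma$ are even in $t$ and that $\beta$ is odd. Hence $\alpha$, $\gamma$ and $g=\beta/\dot n$ are functions of $n$. They obey
\begin{equation}
\begin{gathered}
\alpha'=-\frac{4\mu}J\alpha+\frac{2B}ng,\qquad
\gamma'=\frac{4\mu}J\gamma+\frac{2A}ng,\\
Pg'+\tfrac12P'g=\frac{A\alpha+B\gamma}n,
\end{gathered}
\label{sysn}
\end{equation}
where $X=W/J$ is substituted in \eqref{AB}.

We now let $n$ be complex. The finite singular points of \eqref{sysn} are $n_\pm$, $n_c$, $0$ and, if $\mu\ne0$, the zero $n_*=1+1/(2\mu)$ of $J$. We examine the first three kinds.

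\emph{The turning points $n_\pm$.} Here $\alpha$, $\gamma$ and $g$ are even analytic functions of $t$, and $n-n_\pm$ vanishes exactly to second order in $t$. The three functions are therefore holomorphic in $n$. This includes the possibility $n_-=0$. In that case $W(0)=0$, so $A/n$ and $B/n$ remain regular, and the passage through $z_1=0$ changes only the common sign of $x$ and $y$.

\emph{The saddle $n_c$.} On the outgoing halves of both loops, $\dot n$ is the same holomorphic function $\lambda(n-n_c)+\cdots$. Written in the variable $n$, the system \eqref{sym} has a regular singular point with exponents $0$ and $\pm2i\omega/\lambda$. The solution with the prescribed limit is the holomorphic one of exponent $0$. It is common to the two loops. Since $\beta(n_c)=0$, the function $g$ is holomorphic as well.

\emph{The point $n=0$, when $n_->0$.} Now $W(0)\ne0$. For $\xi_\pm=y/2\mp ix$, equations \eqref{nve} read
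\[
\dot\xi_\pm=\pm i\,\frac{A-4B}{4n}\,\xi_\pm\mp2i\,[\chi n+\mu(X\pm iY)]\,\xi_\mp .
\]
Choose the branch $\dot n=iW+O(n)$. Then $X+iY=O(n)$ and $(A-4B)/(4n)=W/(2n)+O(1)$. It follows that $n^{-1/2}\xi_+$ and $n^{1/2}\xi_-$ satisfy a linear system in $n$ whose coefficients are holomorphic at $0$. Every solution of \eqref{sym} is a linear combination of products of solutions of \eqref{nve}. Thus every solution of \eqref{sysn} is single-valued near $0$, with at most a simple pole.

We conclude that \emph{two reflectionless loops give a nonzero solution of \eqref{sysn} for which $n\alpha$, $n\gamma$ and $ng$ are holomorphic in the disc $|n|<|n_*|$.} For $\mu=0$ the disc is the whole plane.

\subsubsection{Obstruction at infinity}

Suppose that part (ii) is false. Then there is a sequence of points of $D_+\cup D_-$, with $\mu\to0$, at which both loops are reflectionless. The sequence is allowed to have $\mu=0$ throughout.

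Along the sequence we eventually have $|\chi|>1.9$, and $E/\chi$ is bounded. Passing to a subsequence, we may assume
\[
1/\chi\to\nu,\qquad E/\chi\to\epsilon,\qquad|\nu|<2/3 .
\]
The value $\nu=0$ is permitted. Replace $A$, $B$, $P$ and $g$ by $A/\chi$, $B/\chi$, $P/\chi^2$ and $\chi g$, keeping the same names. This leaves the form of \eqref{sysn} unchanged. The limiting system is
\begin{equation}
\alpha'=\frac{2B}ng,\qquad\gamma'=\frac{2A}ng,\qquad Pg'+\tfrac12P'g=\frac{A\alpha+B\gamma}n,
\label{limit}
\end{equation}
with
\begin{equation}
\begin{gathered}
A=\frac{\epsilon-1}2+(2+3\nu)n-3n^2,\qquad B=2n^2-\frac A4,\\
P=4\nu^2n(1-2n)-(A-4\nu n)^2 .
\end{gathered}
\label{limitAB}
\end{equation}

Along the sequence, the roots of $P$ stay in $[0,\frac12]$, its leading coefficient tends to $-9$, and $|n_*|\to\infty$. The systems are therefore eventually nonsingular on each compact subset of $|n|\ge1$, and they converge uniformly there.

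Normalize the solutions of section \ref{holo} to have unit norm at $n=1$. A subsequence converges locally uniformly on $|n|\ge1$. By the maximum principle, $n\alpha$, $n\gamma$ and $ng$ also converge inside the unit disc. We obtain a nonzero solution of \eqref{limit} for which $n\alpha$, $n\gamma$ and $ng$ are entire.

Near infinity, $\sqrt P\sim3in^2$ is single-valued. In terms of $\beta=\sqrt P\,g$, the system \eqref{limit} becomes
\[
n\alpha'=\frac{2B}{\sqrt P}\,\beta,\qquad
n\gamma'=\frac{2A}{\sqrt P}\,\beta,\qquad
n\beta'=\frac{A\alpha+B\gamma}{\sqrt P}.
\]
Here $A/\sqrt P\to i$ and $B/\sqrt P\to-11i/12$. Infinity is thus a regular singular point, with exponents
\begin{equation}
0,\qquad\pm\sqrt{11/3}.
\end{equation}
A single-valued solution is meromorphic at a regular singular point, and its leading power is an integer that must be one of the exponents. That power is therefore $0$. Hence $\beta$ is bounded, and the entire function $ng$ tends to zero at infinity. By Liouville's theorem, $g=0$.

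Equations \eqref{limit} now show that $\alpha$ and $\gamma$ are constants satisfying
\[
(\alpha-\gamma/4)\,A+2\gamma n^2=0\qquad\text{for all }n .
\]
The coefficient of $n$ in $A$ is $2+3\nu\ne0$, so $\alpha=\gamma/4$. Then $\gamma=0$, and the solution vanishes identically. This contradiction proves part (ii).

\subsection{Generic Collision Parameters}

In $D_1$, take the solution of \eqref{nve} along $\Gamma_+$ that decays as $t\to-\infty$. Its time reverse decays as $t\to+\infty$. The two are proportional exactly when $x(0)y(0)=0$. Thus $\Gamma_+$ is transverse exactly when the function
\[
\frac{x(0)\,y(0)}{x(0)^2+y(0)^2}
\]
is nonzero.

This function is real-analytic in $(\chi,\mu)$, because the loop and the unstable manifold depend analytically on the parameters. Each of the two components of $D_1$ contains points satisfying \eqref{cond}, where the function is nonzero by section \ref{trans}. Section \ref{concat} gives chaos wherever it is nonzero.

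In $D_+$ and $D_-$, let $S_\pm$ be the scattering matrices of $\Gamma_\pm$. The nonnegative function
\[
\mathrm{tr}(S_+^TS_+)+\mathrm{tr}(S_-^TS_-)-4
\]
vanishes exactly when both loops are reflectionless. It is real-analytic, since the loops depend analytically on the parameters and approach $s_3$ at a locally uniform exponential rate. By the proof of part (ii), it is nonzero at $\mu=0$ in both regions. This proves part (iii).

\subsection{Conserved Quantities}

A real-analytic first integral is constant on the connected component of an energy level that carries a transverse homoclinic orbit of a hyperbolic periodic orbit \cite{moser}. Wherever the condensate is chaotic, every real-analytic first integral on $\mathbb{CP}^2$ is therefore functionally dependent on $H$.

This has a quantum counterpart. Let $\hat K$ be a number-conserving polynomial in $a_j/\sqrt N$ and $a_j^\dagger/\sqrt N$, of bounded degree, whose coefficients converge as $N\to\infty$. Suppose that it commutes with $\hat H$ for infinitely many $N$, at fixed $\chi$ and $\mu$. The leading term of the commutator, averaged in coherent states, is the Poisson bracket of the classical symbols. The symbol of $\hat K$ is thus a first integral, and it depends functionally on $H$.

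The integrable half-line $\chi=\mu<-3/4$ lies in $D_1$, and $J_S$ is an independent integral there. Hence the exceptional set in part (iii) cannot be removed altogether.

\section{Conclusion}\label{conclusion}

We have shown that the twin-condensate separatrix of the symmetric triple well is accompanied by horseshoes in the full phase space. For the Bose--Hubbard trimer, and for all sufficiently weak cross-collisions, this holds throughout the attractive and repulsive self-trapping regimes, apart from one degenerate value of $\chi$ that we have not decided. For finite cross-collisions it holds everywhere under the explicit condition \eqref{cond}, and almost everywhere in $D_1\cup D_+\cup D_-$. All the self-trapping examples in figures 3 and 4 of \cite{vf} are covered. Since horseshoes are structurally stable, the chaos also survives small asymmetries of the trap.

Several cases remain open. The method needs a hyperbolic twin-condensate saddle. It therefore says nothing about the range $\chi_-\le\chi\le\chi_+$, which contains the value $\chi=-5$ simulated in \cite{vf}, or about the line $\chi=\mu+9/4$. We have not treated repulsive condensates with $-3/4\le\mu\le-1/3$. The constant $\mu_0$ comes from a compactness argument and is not explicit. Finally, a horseshoe has zero volume, so the theorem does not measure the size of the chaotic sea.

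\end{document}
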